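\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\prf}{\par\noindent{\bf Proof:\ }}
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nn}[1]{\Vert #1\Vert}

\title{Closed Geodesics and Inertial Manifolds for
Reaction-Diffusion-Advection Systems in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inertial manifolds are constructed for semilinear parabolic systems with
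gradient-dependent nonlinearity on spheres of any dimension and, more
generally, on closed manifolds all of whose geodesics are closed. No
smallness or structure is required of a dissipative scalar equation, or of a
dissipative system with pairwise distinct diffusion coefficients. This covers
the Doi-Hess equation on the sphere in an arbitrary shear flow. For the
remaining systems we give a sufficient condition in terms of the holonomy of
the advection along closed geodesics. For equal diffusion coefficients, it
excludes only negative eigenvalues of the holonomy. On every sphere we exhibit
a family of systems which loses its inertial manifold exactly when such an
eigenvalue appears.
\end{abstract}
\noindent{\em Mathematics subject classification:} 35B42, 37L25, 35K58, 58J40

\section{Introduction}
This paper concerns the long-time behavior of reaction-diffusion-advection
systems
\[
\partial_tu=D\big(\Delta u+f(x,u,\nabla u)\big)
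\]
on a closed Riemannian manifold, where $D$ is a positive diagonal matrix.
Viscous conservation laws and viscous Hamilton-Jacobi equations have this
form. So does, up to a smoothing nonlocal term, the Doi-Hess equation for the
orientations of rigid rods in a linear flow with velocity gradient $E$,
\begin{equation}\label{doi}
\partial_t\rho=\Delta\rho
-\dv\Big(\rho\Big[Ex-(x\cdot Ex)x
+\beta\nabla\!\int_{S^2}(x\cdot y)^2\rho(y)\,dy\Big]\Big),
\qquad x\in S^2 .
\end{equation}

An inertial manifold, in the sense of Foias, Sell and Temam \cite{FST},
reduces such an equation to finitely many ordinary differential equations,
with an exponentially small error. The classical construction needs a large
gap in the spectrum $\{\mu_n\}$ of $-\Delta$. If the nonlinearity loses one
derivative, the difference $\sqrt{\mu_{n+1}}-\sqrt{\mu_n}$ has to exceed its
Lipschitz constant (see \cite{Mi,Ze}). These differences are bounded on every
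closed manifold, so large advection is out of reach. The spatial averaging
principle of Mallet-Paret and Sell \cite{MPS} does not apply either, since it
is designed for nonlinearities which lose no derivatives.

Progress has come from changes of the unknown. Vukadinovic removed the
first-order terms by transforms of Cole-Hopf type for the Smoluchowski equation
on $S^2$, that is, (\ref{doi}) with $E=0$ \cite{V1}, and for potential Burgers
equations in one and two dimensions \cite{V3}. In both cases the drift is a
gradient. He also treated the Doi-Hess equation with shear on the circle
\cite{V2}. In one dimension, Kostianko and Zelik obtained inertial manifolds
for systems with scalar diffusion under Dirichlet and Neumann conditions
\cite{KZ1}, and for scalar periodic equations \cite{KZ2}. They also found a
periodic system of eight equations which has none \cite{KZ2}. Kukavica
\cite{Ku} has recently treated general scalar nonlinearities $f(x,u,u_x)$.
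For systems on the circle, Romanov \cite{R2} assumed that advection commutes
with diffusion and that certain monodromy matrices are similar to positive
definite ones. He obtained a Lipschitz ordinary differential equation on the
attractor, but not an inertial manifold. Finally, the preprint \cite{NS} deals
with higher-order equations on the circle and with the Navier-Stokes equations
on the sphere; we claim nothing about those equations. We know of no existence
theorem for a general nonlinearity $f(x,u,\nabla u)$ in dimension greater than
one.

We prove such a theorem, in every dimension, for manifolds all of whose
geodesics are closed. The derivative of $f$ with respect to $\nabla u$ defines
a parallel transport along geodesics. If $D$ has $r$ distinct eigenvalues, an
inertial manifold exists as soon as the eigenvalues of the associated
holonomies have arguments smaller than $\pi/r$ (Theorem \ref{main}). This is
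automatic for scalar equations and for systems with pairwise distinct diffusion
coefficients. The statement for systems goes beyond the works just cited even
on the circle. For $r=1$ the threshold is attained: on every sphere there is a
family of systems which has an inertial manifold until the holonomy reaches
$-I$, and has none from then on (Theorem \ref{counter}). Flat tori of dimension
two or more are not covered.

The proof replaces the multiplier of the Cole-Hopf transform by a matrix
pseudodifferential operator. This does not remove the advection. It replaces
the advection by a term which is constant along geodesics, and the
skew-adjoint part of that term is harmless whatever its size. Averaging along a
periodic geodesic flow is due to Weinstein \cite{We}, and non-unitary
conjugations of this kind were used for linear damped waves by Sj\"ostrand
\cite{Sj} and Hitrik \cite{Hi}. From \cite{KZ1,KZ2} we take two devices: the
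transform depends on the low modes only, and a large averaged transport term
is kept in the equation.

Section 2 describes the systems and their holonomy. Section 3 fixes the
functional setting and carries out the averaging at the level of symbols.
Inertial manifolds are constructed in Section 4, and Section 5 contains the
counterexample.

\section{Class of Reaction-Diffusion-Advection Systems}
Let $M$ be a smooth closed connected Riemannian manifold of dimension
$d\geq1$, all of whose geodesics are closed. Examples are the round spheres and
projective spaces, lens spaces, and Zoll surfaces. By Wadsley's theorem (see
\cite{Be}), the geodesic flow $\varphi_\tau$ on the unit cosphere bundle $S^*M$
is periodic. We scale the metric so that its least period is $2\pi$. The
generator of $\varphi_\tau$ is denoted by $X$, points of $S^*M$ by $z=(x,\xi)$,
and we put $\iota(x,\xi)=(x,-\xi)$.

We consider the system
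\begin{equation}\label{rda}
\partial_tu=D\big(\Delta u+f(x,u,Tu,\nabla u)\big),\qquad u(t,x)\in\R^m .
\end{equation}
Here $f$ is smooth in all its arguments, and $T$ is a real classical
pseudodifferential operator of order zero with values in some $\R^{m'}$. The
matrix $D=\diag(\nu_1,\dots,\nu_m)$ is positive, and $r$ denotes the number of
distinct values among the $\nu_i$.

The derivative of $f$ in its last argument, taken along a function $u$, assigns
a real $m\times m$ matrix to each covector, linearly. Its restriction to $S^*M$
is denoted by $B[u]$. Thus $B[u]\circ\iota=-B[u]$, and the linearization of $f$
at a smooth $u$ has principal symbol $i|\xi|B[u]$. We write $B=B^0+B^1$, where
$B^0$ retains the entries $B_{ij}$ with $\nu_i=\nu_j$. Then $B^0$ commutes with
$D$.

For a continuous real matrix function $b$ on $S^*M$, let $Y_b$ solve
\begin{equation}\label{transport}
\partial_\tau Y_b(\tau,z)=-\tfrac12\,b(\varphi_\tau z)\,Y_b(\tau,z),
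\qquad Y_b(0,z)=I .
\end{equation}
The matrix $Y_b(2\pi,z)$ is the holonomy of $b$ along the geodesic through $z$.

\begin{defin}
The holonomy angle $\Theta(b)\in[0,\pi]$ is the largest value of $|\arg\mu|$,
where $\mu$ runs over the eigenvalues of $Y_{\theta b}(2\pi,z)$ for
$z\in S^*M$ and $0\leq\theta\leq1$.
\end{defin}

The function $\Theta$ is continuous in the maximum norm. Our hypothesis will be
that
\begin{equation}\label{hyp}
\Theta(B^0[u])<\pi/r\qquad\text{for all $u$ in the attractor.}
\end{equation}
For $r=1$, it says that none of these holonomies has a negative eigenvalue.

If $m=1$, or if the $\nu_i$ are pairwise distinct, then $B^0$ is diagonal, the
holonomies are positive diagonal matrices, and $\Theta=0$. The angle also
vanishes if the values of $B^0$ are triangular in a fixed real basis, or are
symmetric and commute with each other. In all these cases (\ref{hyp}) holds
for advection of any size. In general,
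\begin{equation}\label{normbound}
\Theta(b)\leq\pi\max|b| .
\end{equation}
Indeed, for $0\neq v\in\mathbb C^m=\R^{2m}$, the direction of
$Y_{\theta b}(\tau,z)v$ turns at a speed of at most $\frac12\max|b|$, while the
angle between $v$ and $\mu v$ is $|\arg\mu|$.

\section{Mathematical Setting and Averaging along Geodesics}
A theorem of Colin de Verdi\`ere \cite{CdV} (see also \cite{We} and
\cite[Section 29.2]{Ho}) provides $\alpha\in\R$ and a self-adjoint
pseudodifferential operator of order $-1$, commuting with $\Delta$, whose sum
with $\sqrt{-\Delta}$ has its spectrum in $\alpha+\Z$. On all but finitely many
eigenspaces of $\Delta$, this sum is the point of $\alpha+\Z$ nearest to
$\sqrt{-\Delta}$. After a change on the remaining eigenspaces, we obtain a
positive function $\Lambda$ of $\Delta$ with the following properties. It is a
pseudodifferential operator with principal symbol $|\xi|$, its spectrum lies in
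$\alpha+\Z$, and $\Lambda^2+\Delta$ has order zero.

Let $H^\sigma$ be the Sobolev space of $\R^m$-valued functions, with norm
$\nn u_\sigma=\nn{\Lambda^\sigma u}_{L^2}$ and inner product
$\langle\cdot,\cdot\rangle_\sigma$. Let $P_L$ be the spectral projection of
$\Lambda$ for $[0,L]$, and $Q_L=I-P_L$. We fix an integer $s>d/2+2$ and write
(\ref{rda}) as
\begin{equation}\label{abs0}
D^{-1}\partial_tu+\Lambda^2u=F(u),\qquad
F(u)=f(x,u,Tu,\nabla u)+(\Lambda^2+\Delta)u .
\end{equation}
The map $F:H^s\to H^{s-1}$ is smooth, so (\ref{abs0}) generates a smooth local
semiflow $S(t)$ on $H^s$ \cite{He}. By an {\em attractor} we mean a compact set
$\A\subset H^s$ with $S(t)\A=\A$ which uniformly attracts a neighborhood of
itself. The global attractor of a dissipative system is the main example. By
parabolic regularity, $\A$ consists of smooth functions.

A homogeneous matrix symbol $a$ is called {\em real} if
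$a(x,-\xi)=\overline{a(x,\xi)}$. We fix a continuous linear quantization $\Op$,
applied entrywise, which takes real symbols to operators preserving real
functions. Functions on $S^*M$ are regarded as symbols of degree zero. Three
standard facts will be used (see \cite{Ho}).
\begin{itemize}
\item[(F1)] If $G$ has order zero and principal symbol $g$, then
$[\Lambda^2,G]$ has order one and principal symbol $-2i|\xi|Xg$.
\item[(F2)] If $A:H^s\to H^{s-1}$ differs by a compact operator from an
operator of order one with principal symbol $|\xi|a$, then
$\lim_{L\to\infty}\nn{AQ_L}_{H^s\to H^{s-1}}\leq\max|a|$.
\item[(F3)] If $A$ has order one and principal symbol $|\xi|a$ with $Xa=0$,
then by Egorov's theorem
$\frac1{2\pi}\int_0^{2\pi}e^{i\tau\Lambda}Ae^{-i\tau\Lambda}d\tau$ is a
pseudodifferential operator with the same principal symbol. It equals
$\sum_\lambda\Pi_\lambda A\Pi_\lambda$, where the $\Pi_\lambda$ are the
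eigenprojections of $\Lambda$.
\end{itemize}

We now construct the symbol of the transform. For $0<\kappa_0<1$, let
$\mathfrak B$ be the set of smooth real matrix functions $b$ on $S^*M$ which
commute with $D$ and satisfy $b\circ\iota=-b$ and $\Theta(b)<\pi\kappa_0$.
Among smooth odd functions commuting with $D$, this set is open in the maximum
norm. If $b\in\mathfrak B$, then $\theta b\in\mathfrak B$ for
$0\leq\theta\leq1$.

\begin{lemma}\label{gauge}
To each $b\in\mathfrak B$ one can associate smooth complex matrix functions
$g=g[b]$ and $k=k[b]$ on $S^*M$, commuting with $D$, such that $g$ is
invertible, $g$ and $ik$ are real symbols, and
\begin{equation}\label{homol}
gbg^{-1}-2(Xg)g^{-1}=2k,\qquad Xk=0,\qquad |k-k^*|<\kappa_0 .
\end{equation}
Moreover $g[0]=I$ and $k[0]=0$. Both functions depend continuously on $b$ in the
maximum norm, and smoothly on any parameters on which $b$ depends smoothly.
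\end{lemma}

\prf We first split off the holonomy. Write $Y=Y_b$. Then
\begin{equation}\label{cocycle}
Y(\tau+\tau',z)=Y(\tau,\varphi_{\tau'}z)\,Y(\tau',z).
\end{equation}
Using the principal logarithm, put $k_0(z)=-\frac1{2\pi}\log Y(2\pi,z)$. This
is a real matrix whose eigenvalues have imaginary parts in
$(-\kappa_0/2,\kappa_0/2)$. Since $\varphi_{2\pi}$ is the identity,
(\ref{cocycle}) gives
\begin{equation}\label{conj}
k_0(\varphi_\tau z)=Y(\tau,z)\,k_0(z)\,Y(\tau,z)^{-1}.
\end{equation}
Hence $U(\tau,z)=Y(\tau,z)e^{\tau k_0(z)}$ satisfies (\ref{cocycle}) as well,
and $U(2\pi,z)=I$. In particular, $U$ is $2\pi$-periodic in $\tau$.

Next we trivialize $U$. Let $U_\theta$ be obtained in the same way from
$\theta b$, so that $U_0=I$, and put
\[
c_\theta=U_\theta^{-1}\partial_\theta U_\theta,\qquad
a_\theta(z)=\frac1{2\pi}\int_0^{2\pi}c_\theta(\tau,z)\,d\tau .
\]
Differentiation of the cocycle identity in $\theta$ yields
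\[
c_\theta(\tau+\tau',z)=c_\theta(\tau',z)
+U_\theta(\tau',z)^{-1}c_\theta(\tau,\varphi_{\tau'}z)U_\theta(\tau',z).
\]
Averaging over $\tau$ and renaming $\tau'$, we find
\[
U_\theta(\tau,z)\,a_\theta(z)
=\partial_\theta U_\theta(\tau,z)+a_\theta(\varphi_\tau z)\,U_\theta(\tau,z).
\]
Define $g_\theta$ by $\partial_\theta g_\theta=g_\theta a_\theta$, $g_0=I$. By
the last identity, $g_\theta(\varphi_\tau z)U_\theta(\tau,z)$ solves the same
initial value problem in $\theta$ as $g_\theta(z)$. The two are therefore
equal, and at $\theta=1$ this reads
\begin{equation}\label{triv}
g_1(\varphi_\tau z)\,Y(\tau,z)=g_1(z)\,e^{-\tau k_0(z)} .
\end{equation}
Put $k_1=g_1k_0g_1^{-1}$. Then (\ref{conj}) and (\ref{triv}) give $Xk_1=0$. The
derivative of (\ref{triv}) at $\tau=0$ gives
$g_1bg_1^{-1}-2(Xg_1)g_1^{-1}=2k_1$.

It remains to turn the bound on the eigenvalues of $k_1$ into a bound on a
norm. The eigenvalues of $A=ik_1$ have real parts in
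$(-\kappa_0/2,\kappa_0/2)$. Hence the integral
\[
P=\frac{\kappa_0}2\int_\R e^{-\kappa_0|\tau|}e^{\tau A^*}e^{\tau A}\,d\tau
\]
converges, and it defines a positive Hermitian matrix with $XP=0$. Integration
by parts gives
\[
A^*P+PA=\frac{\kappa_0^2}2\int_\R\operatorname{sgn}(\tau)\,
e^{-\kappa_0|\tau|}e^{\tau A^*}e^{\tau A}\,d\tau ,
\]
so that $-\kappa_0P<A^*P+PA<\kappa_0P$. The functions $g=P^{1/2}g_1$ and
$k=P^{1/2}k_1P^{-1/2}$ satisfy (\ref{homol}), because
$i(k-k^*)=P^{-1/2}(A^*P+PA)P^{-1/2}$.

Finally, $b\circ\iota=-b$ implies $Y(\tau,\iota z)=Y(-\tau,z)$. It follows in
turn that $k_0$ is odd under $\iota$, that $a_\theta$ and $g_1$ are even, that
$k_1$ is odd, and that $A\circ\iota=\bar A$ and $P\circ\iota=\bar P$. Thus $g$
and $ik$ are real symbols. The remaining assertions can be read off from the
formulas. \prfe

\section{Inertial Manifolds}
\begin{defin}
An inertial manifold for an attractor $\A$ is a finite-dimensional $C^1$
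submanifold $\M$ of $H^s$ such that $\A\subset\M$, $S(t)\M\subset\M$ for
$t\geq0$, and the following holds for some rate $\gamma>0$. For every set
$\mathcal B$ uniformly attracted by $\A$, there are $t_0$ and $C$ such that to
each $u_0\in\mathcal B$ there corresponds $u_*\in\M$ with
\[
\nn{S(t+t_0)u_0-S(t)u_*}_s\leq Ce^{-\gamma t},\qquad t\geq0 .
\]
\end{defin}

We begin with an existence theorem for equations of the form
\begin{equation}\label{abs}
D^{-1}\partial_tv+\Lambda^2v=\N(v).
\end{equation}
Call a bounded operator $H^s\to H^{s-1}$ {\em neutral} if it maps each joint
eigenspace of $\Lambda$ and $D$ into itself and is skew-symmetric there. The
proof below is a version of the Lyapunov-Perron method in weighted $L^2$
spaces \cite{Mi,Ze}, arranged so that neutral terms drop out.

\begin{theorem}\label{theory}
Let $\N:H^s\to H^{s-1}$ be bounded and of class $C^1$, with bounded derivative.
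Suppose that there are $\kappa<1/r$, $L$ and $C$ such that, for every $v$, the
derivative $\N'(v)$ is the sum of a neutral operator and an operator
$\mathcal E$ satisfying
\begin{equation}\label{small}
\nn{\mathcal Eh}_{s-1}\leq\kappa\nn h_s+C\nn{P_Lh}_s .
\end{equation}
Then there are arbitrarily large $\gamma$ with the following property, where
$\Pi$ is the spectral projection of $D\Lambda^2$ for $[0,\gamma)$. There is a
$C^1$ map $\Phi:\Pi H^s\to(I-\Pi)H^s$ whose graph is invariant under
(\ref{abs}) and contains all bounded complete trajectories. For every solution
$v$ there is a solution $y$ on the graph with
$\nn{v(t)-y(t)}_s\leq C'e^{-\gamma t}$ for $t\geq1$, where $C'$ is uniform for
$v(0)$ in bounded sets.
\end{theorem}

\prf {\em Choice of $\gamma$.} Fix $\kappa<c<c'<1/r$. For each $\nu>0$, the set
of $\tau>0$ with $\operatorname{dist}(\tau/\sqrt\nu,\alpha+\Z)<c'/2$ has density
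$c'$. Since $rc'<1$, there are arbitrarily large $\tau$ which lie in none of
these sets for $\nu=\nu_1,\dots,\nu_m$. Take $\gamma=\tau^2$. If $\tau$ is
large, then for every eigenvalue $\lambda$ of $\Lambda$,
\[
|\lambda^2-\gamma/\nu_i|
=|\lambda-\tau/\sqrt{\nu_i}|\,(\lambda+\tau/\sqrt{\nu_i})\geq c\lambda .
\]
For $\lambda\leq L$ the left side tends to infinity with $\gamma$. Put
$J=I-2\Pi$, which is the sign of $\Lambda^2-\gamma D^{-1}$. We obtain
\[
\langle(\Lambda^2-\gamma D^{-1})h,Jh\rangle_{s-1/2}
\geq c\nn h_s^2+C_\gamma\nn{P_Lh}_s^2,\qquad C_\gamma\to\infty .
\]
A neutral operator $\cS$ commutes with $J$, so
$\langle\cS h,Jh\rangle_{s-1/2}=0$. Also
$|\langle\mathcal Eh,Jh\rangle_{s-1/2}|\leq\nn{\mathcal Eh}_{s-1}\nn h_s$. Put
$\delta=(c-\kappa)/2$ and fix $\gamma$ large. Then (\ref{small}) and Young's
inequality give
\begin{equation}\label{coer}
\langle(\Lambda^2-\gamma D^{-1}-a)h,Jh\rangle_{s-1/2}\geq\delta\nn h_s^2
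\end{equation}
for $a=0$ and for $a=\N'(v)$. Hence (\ref{coer}) holds for all $a$ in the
closed convex hull $\mathcal C$ of these operators, which is a bounded set.

{\em Solvability in weighted spaces.} Let $\mathcal I$ be $\R$ or
$(-\infty,0]$, and define
\begin{align*}
\mathcal Y&=\{g: e^{\gamma t}g\in L^2(\mathcal I;H^{s-1})\},\\
\mathcal Z&=\{z: e^{\gamma t}z\in L^2(\mathcal I;H^{s+1})
\cap H^1(\mathcal I;H^{s-1})\},
\end{align*}
with the natural norms. Recall that
$\sup_te^{\gamma t}\nn{z(t)}_s\leq C\nn z_{\mathcal Z}$. Given a continuous
$y:\mathcal I\to H^s$, let $\mathcal G(t,z)$ be either $\N(y(t)+z)-\N(y(t))$ or
$\N'(y(t))z$. For $0\leq\theta\leq1$, consider
\begin{equation}\label{lp}
D^{-1}\partial_tz+\Lambda^2z-\theta\mathcal G(t,z)=g\in\mathcal Y,\qquad
z\in\mathcal Z .
\end{equation}
On the half-line we add the condition $\Pi z(0)=p$. On $\R$ there is no
condition, and we set $p=0$ below. For $\theta=0$, expansion in eigenfunctions
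shows that this problem is uniquely and boundedly solvable.

The difference $z$ of two solutions of (\ref{lp}) satisfies an equation
\[
D^{-1}\partial_tz+\Lambda^2z-a(t)z=g,\qquad a(t)\in\mathcal C,
\]
where $g$ and $p$ now denote the differences of the data. Put
$Z=e^{\gamma t}z$ and pair the equation for $Z$ with $JZ$ in $H^{s-1/2}$. By
(\ref{coer}),
\[
\tfrac12\tfrac d{dt}\langle D^{-1}Z,JZ\rangle_{s-1/2}+\delta\nn Z_s^2
\leq e^{\gamma t}\nn g_{s-1}\nn Z_s .
\]
We integrate over $\mathcal I$. The boundary terms vanish at infinity, and the
one at $t=0$ is at least $-C|p|^2$. This bounds $Z$ in $L^2(\mathcal I;H^s)$,
and hence $az$ in $\mathcal Y$. The estimate for $\theta=0$ then gives
\begin{equation}\label{apriori}
\nn z_{\mathcal Z}\leq C(\nn g_{\mathcal Y}+|p|),
\end{equation}
with $C$ independent of $a$. If (\ref{lp}) is solvable for all data at
$\theta_0$, then (\ref{apriori}) and the contraction principle show that it is
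solvable for $|\theta-\theta_0|\leq\varepsilon$, where $\varepsilon$ does not
depend on $\theta_0$. Thus (\ref{lp}) is uniquely solvable at $\theta=1$.

{\em The graph.} Take $y=0$ and $g=\N(0)$ on the half-line. For each
$p\in\Pi H^s$ we get a unique solution $v_p\in\mathcal Z$ of (\ref{abs}) with
$\Pi v_p(0)=p$. Put $\Phi(p)=(I-\Pi)v_p(0)$. A point lies on the graph of
$\Phi$ exactly when it has a backward trajectory in $\mathcal Z$. The graph is
therefore invariant and contains the bounded complete trajectories.

Let $h\in\mathcal Z$ solve the linearization of (\ref{abs}) along $v_p$, with
$\Pi h(0)=q$. The function $z=v_{p+q}-v_p-h$ satisfies $\Pi z(0)=0$ and
\[
D^{-1}\partial_tz+\Lambda^2z-az=(a-\N'(v_p))h,\qquad
a=\int_0^1\N'\big(v_p+\theta(v_{p+q}-v_p)\big)\,d\theta .
\]
As $q\to0$, $a(t)$ tends boundedly to $\N'(v_p(t))$ for each $t$. Moreover, $h$
depends linearly on the finite-dimensional vector $q$. Dominated convergence
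and (\ref{apriori}) give $\nn z_{\mathcal Z}=o(|q|)$. The same argument shows
that $h$ depends continuously on $p$. Hence $\Phi$ is of class $C^1$.

{\em Tracking.} Let $v$ be a solution for $t\geq0$. Let $\zeta$ be smooth, with
$\zeta=0$ for $t\leq0$ and $\zeta=1$ for $t\geq1$. Solve (\ref{lp}) on $\R$
with $\theta=1$ and
\[
\mathcal G(t,z)=\N(\zeta v+z)-\N(\zeta v),\qquad
g=\N(\zeta v)-\zeta\N(v)-\zeta'D^{-1}v .
\]
This $g$ is bounded and vanishes for $t\geq1$, so it belongs to $\mathcal Y$.
The function $y=\zeta v+z$ solves (\ref{abs}). It lies on the graph because it
equals $z$ for $t\leq0$, and $y-v=z$ for $t\geq1$. \prfe

Theorem \ref{theory} does not apply to (\ref{abs0}) directly. The operator
$F'(u)$ is large, and it couples neighboring eigenspaces of $\Lambda$. The next
lemma changes the unknown so that the large part becomes neutral. For
orientation, if $m=1$ and the drift is $2\nabla\phi$, then $g=e^\phi$ and $k=0$
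solve (\ref{homol}). This is the Cole-Hopf multiplier.

\begin{lemma}\label{transform}
Assume (\ref{hyp}). There are $K$, $\kappa_1<1/r$, and a smooth diffeomorphism
$\Psi$ of $H^s$, Lipschitz together with its inverse on bounded sets, such that
$v=\Psi(u)$ transforms (\ref{abs0}) into
\begin{equation}\label{new}
D^{-1}\partial_tv+\Lambda^2v=\cS(P_Kv)v+R(v).
\end{equation}
Here $w\mapsto\cS(w)$ is a smooth, compactly supported family of neutral
operators, $R:H^s\to H^{s-1}$ is smooth, and
\begin{equation}\label{ess}
\lim_{L\to\infty}\nn{R'(v)Q_L}_{H^s\to H^{s-1}}\leq\kappa_1
\qquad\text{for all }v\in\Psi(\A).
\end{equation}
\end{lemma}

\prf Since $\A$ is compact, we can choose $\kappa_0<\kappa_1<1/r$ so that
$B^0[u]\in\mathfrak B$ for all $u\in\A$. On a neighborhood of the compact set
$B^0[\A]$ in the maximum norm, we have $|g|\,|g^{-1}|\leq C_0$ for some $C_0$.
As $K\to\infty$, $B[P_Ku]$ tends to $B[u]$ uniformly on $S^*M$, and uniformly
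in $u\in\A$. Fix $K$ so that, for $u\in\A$, the function $B^0[P_Ku]$ lies in
that neighborhood and
\begin{equation}\label{K}
C_0\max|B[u]-B[P_Ku]|\leq\kappa_1-\kappa_0 .
\end{equation}
On the finite-dimensional space $P_KH^s$, choose a smooth function $\chi$ with
values in $[0,1]$, equal to one near $P_K\A$, and compactly supported in
$\{w:B^0[w]\in\mathfrak B\}$. Put $b_w=\chi(w)B^0[w]\in\mathfrak B$, $g=g[b_w]$
and $k=k[b_w]$.

We need an invertible operator with principal symbol $g$. For an integer
$\ell$, let $g^{(j)}=g[jb_w/\ell]$ and
\[
G_0(w)=A_\ell\cdots A_1,\qquad
A_j=I+Q_K\Op\big(g^{(j)}(g^{(j-1)})^{-1}-I\big)Q_K .
\]
If $\ell$ is large, each $A_j-I$ has norm less than $1/2$ on $H^s$, uniformly
in $w$. Thus $G_0$ is invertible. It commutes with $D$ and has principal symbol
$g$.

The entries which couple different diffusion coefficients are removed by a
term of order $-1$. Let $n_{ij}=0$ if $\nu_i=\nu_j$, and otherwise
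\[
n_{ij}=-\frac{\sqrt{-1}\,\nu_i}{(\nu_i-\nu_j)|\xi|}\,
\chi(w)\,\big(gB^1[w]g^{-1}\big)_{ij} .
\]
This is a real symbol, and
\begin{equation}\label{off}
|\xi|D^{-1}[D,n]=-i\chi(w)\,gB^1[w]g^{-1}.
\end{equation}
Choose $K'\geq K$ so that $Q_{K'}\Op(n)Q_{K'}$ has norm less than $1/2$ on
$H^s$ for all $w$, and set
\[
G(w)=\big(I+Q_{K'}\Op(n)Q_{K'}\big)G_0(w),\qquad \Psi(u)=G(P_Ku)u .
\]
The operator $G(w)$ commutes with $P_K$, is the identity on its range, and
equals $I$ for large $w$. Hence $P_K\Psi(u)=P_Ku$ and
$\Psi^{-1}(v)=G(P_Kv)^{-1}v$. This proves the assertions about $\Psi$.

A direct calculation shows that $v=\Psi(u)$ satisfies
$D^{-1}\partial_tv+\Lambda^2v=\N_0(v)$, where
\[
\N_0(v)=D^{-1}\Big([D\Lambda^2,G(w)]u+G(w)DF(u)+\big(G'(w)\dot w\big)u\Big),
\]
and where $w=P_Kv$, $u=G(w)^{-1}v$ and $\dot w=P_KD(F(u)-\Lambda^2u)$. The
commutator has order one, because $G_0$ commutes with $D$ and $G-G_0$ has order
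$-1$. Thus $\N_0:H^s\to H^{s-1}$ is smooth.

Let $v=\Psi(u)$ with $u\in\A$, so that $u$ is smooth and $\chi(w)=1$. In
$\N_0'(v)$, every term in which the derivative falls on $w$ or $\dot w$ has
finite rank. The operator $(G'\dot w)G^{-1}$ is bounded on $H^s$, hence compact
into $H^{s-1}$. Furthermore, $G^{-1}-\Op(g^{-1})$ is compact on $H^s$. Modulo
compact operators, $\N_0'(v)$ is therefore an operator of order one. By (F1),
(\ref{homol}) and (\ref{off}), its principal symbol divided by $|\xi|$ is
\begin{align*}
&-2i(Xg)g^{-1}+|\xi|D^{-1}[D,n]+igB[u]g^{-1}\\
&\qquad=i(k+k^*)+i(k-k^*)+ig\big(B[u]-B[w]\big)g^{-1}.
\end{align*}

The first term on the right is a real symbol. It is skew-Hermitian, commutes
with $D$, and is annihilated by $X$. Let $\cS(w)$ be the average, as in (F3),
of the skew-adjoint part of $\Op(i|\xi|(k+k^*))$. This operator is neutral and
has principal symbol $i|\xi|(k+k^*)$. It depends smoothly on $w$ and vanishes
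where $\chi$ does. Put $R(v)=\N_0(v)-\cS(P_Kv)v$. By (\ref{homol}) and
(\ref{K}), the sum of the other two terms has norm at most $\kappa_1$. Now
(F2) gives (\ref{ess}). \prfe

It remains to prepare the transformed equation.

\begin{lemma}\label{prepare}
There is a map $\N$ which satisfies the hypotheses of Theorem \ref{theory} and
agrees with the right side of (\ref{new}) near $\A'=\Psi(\A)$.
\end{lemma}

\prf Fix $\kappa_1<\kappa_2<\kappa<1/r$. The norm in (\ref{ess}) is continuous
in $v$ and nonincreasing in $L$. By compactness, there are $L\geq K$ and
$\varrho>0$ such that, on the $4\varrho$-neighborhood of $\A'$, both $R$ and
$R'$ are bounded and $\nn{R'Q_L}\leq\kappa_2$. Increasing $L$, we may assume
that $\nn{Q_Lv}_s<\varrho$ on $\A'$.

Let $\beta$ be a smooth radial map of $Q_LH^s$ which is the identity on the
ball of radius $\varrho$, with $\nn\beta_s\leq2\varrho$ and
$\nn{\beta'}\leq1$. Let $\chi_1$ be a smooth function on $P_LH^s$ with values
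in $[0,1]$, equal to one near $P_L\A'$ and supported in its open
$\varrho$-neighborhood. Let $\omega:[0,\infty)\to[0,1]$ be smooth, compactly
supported, and equal to one on $[0,1+\max_{\A'}\nn v_s]$. By spreading its
decay over a long interval, we can arrange that
\[
\sup_x x|\omega'(x)|\cdot\sup_w\nn{\cS(w)}_{H^s\to H^{s-1}}
\leq\kappa-\kappa_2 .
\]
Define
\[
\N(v)=\omega(\nn v_s)\,\cS(P_Kv)v
+\chi_1(P_Lv)\,R\big(P_Lv+\beta(Q_Lv)\big).
\]
Where $\chi_1\neq0$, the argument of $R$ is within $4\varrho$ of $\A'$. Hence
$\N$ and $\N'$ are bounded, and $\N$ has the required values near $\A'$.

The derivative $\N'(v)h$ contains the neutral term $\omega\,\cS(P_Kv)h$. The
term with $\omega'$ has norm at most $(\kappa-\kappa_2)\nn h_s$. The term with
$\beta'$ has norm at most $\kappa_2\nn h_s$. All other terms depend only on
$P_Lh$ and are bounded by $C\nn{P_Lh}_s$. This is (\ref{small}). \prfe

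We can now state the main result.

\begin{theorem}\label{main}
Let $M$ be a closed manifold all of whose geodesics are closed, and let $\A$ be
an attractor of (\ref{rda}) satisfying (\ref{hyp}). Then $\A$ has an inertial
manifold, and the rate $\gamma$ can be taken arbitrarily large. In particular,
this holds for every $f$ if the equation is scalar, or if the diffusion
coefficients are pairwise distinct.
\end{theorem}

\prf Apply Theorem \ref{theory} to the map $\N$ of Lemma \ref{prepare}, and let
$\M_0$ be the resulting graph. It contains $\Psi(\A)$. Choose an open
neighborhood $\mathcal O$ of $\A$ which is uniformly attracted by $\A$, and on
whose image (\ref{new}) and (\ref{abs}) coincide. For some $t_*$ we have
$S(t)\mathcal O\subset\mathcal O$ for all $t\geq t_*$. Therefore
\[
\mathcal U=\{u:S(t)u\in\mathcal O\text{ for all }t\geq0\}
=\{u:S(t)u\in\mathcal O\text{ for }0\leq t\leq t_*\}
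\]
is an open, positively invariant neighborhood of $\A$. The set
$\M=\mathcal U\cap\Psi^{-1}(\M_0)$ is then a positively invariant $C^1$
submanifold containing $\A$.

Let $\mathcal B$ be uniformly attracted by $\A$. From some time on, the
functions $\Psi(S(t)u_0)$ with $u_0\in\mathcal B$ solve (\ref{abs}), remain
bounded, and keep a fixed positive distance from the complement of
$\Psi(\mathcal U)$. The tracking solutions $y$ of Theorem \ref{theory} thus lie
in $\Psi(\mathcal U)$ from some time on, uniformly in $u_0$. From that time on,
$\Psi^{-1}(y)$ is a solution of (\ref{rda}) on $\M$. It has the required
property because $\Psi^{-1}$ is Lipschitz on bounded sets. \prfe

In the coordinate $p=\Pi\Psi(u)$, the flow on $\M$ is given by the $C^1$
inertial form
\[
\dot p+D\Lambda^2p=D\Pi\N(p+\Phi(p)).
\]
We record two cases in which the existence of the attractor is standard.

\begin{cor}
Let $f(x,u,p)$ be smooth and scalar. Suppose that $|f|\leq C(1+|p|^2)$ for $u$
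in bounded sets, and that $uf(x,u,0)<0$ for large $|u|$. Then the global
attractor of $\partial_tu=\Delta u+f(x,u,\nabla u)$ on $M$ has an inertial
manifold.
\end{cor}

\prf The maximum principle gives an absorbing ball in $L^\infty$. The gradient
estimates for equations with quadratic growth \cite{LSU}, followed by parabolic
smoothing, give one in each $H^\sigma$. So the global attractor exists, and
Theorem \ref{main} applies. \prfe

\begin{cor}
Let $V[\rho](x)=V_0(x)+\int_MV_1(x,y)\rho(y)\,dy$, where
$V_0(x),V_1(x,y)\in T_xM$ are smooth. There is a finite-dimensional $C^1$
manifold such that every solution of
\[
\partial_t\rho=\Delta\rho-\dv(\rho V[\rho])
\]
starting from a probability density in $H^s$ is exponentially tracked by a
solution lying on this manifold. This applies to (\ref{doi}) for all $E$ and
$\beta$.
\end{cor}

\prf Add $(1-\mu)\rho$ to the right side, where $\mu=\int\rho$. This does not
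affect probability densities, and it gives $\dot\mu=\mu(1-\mu)$. The open set
$\{\rho>0,\ 1/2<\mu<2\}$ is positively invariant, and on it $V[\rho]$ is
bounded in every $C^k$. By linear parabolic estimates and Harnack's inequality,
its image at time one lies in a compact subset of it. Its $\omega$-limit set is
therefore an attractor, which attracts all probability densities. Apply Theorem
\ref{main} with $\gamma>1$. The mass of a tracking solution is
$1+O(e^{-\gamma t})$. By the equation for $\mu$, it is identically one, so the
tracking solution solves the original equation. \prfe

\section{Nonexistence at the Threshold}
We now show that the bound in (\ref{hyp}) cannot be dispensed with when $r=1$.
As in \cite{MPSS,R1}, the obstruction comes from the linearizations at
equilibria. Here the equilibria form a continuum, and no normal hyperbolicity
is assumed of the manifold.

Let $M=S^d\subset\R^{d+1}$. Choose real symmetric $N\times N$ matrices
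$e_0,\dots,e_d$ with $e_ie_j+e_je_i=2\delta_{ij}$. For instance, take the sums
of exterior and interior multiplication on the exterior algebra of $\R^{d+1}$.
Let $\nabla_j$ be the components of the tangential gradient. On $\R^N$-valued
functions, define
\[
\Gamma=\sum_jx_je_j,\qquad
\Omega=\Gamma\sum_je_j\nabla_j=\sum_{i<j}e_ie_j(x_i\nabla_j-x_j\nabla_i).
\]
The operator $\Omega$ is the spin-orbit operator of Clifford analysis. It is
symmetric and commutes with $\Delta$. Since $\Gamma^2=I$ and
$\Delta x_j=-d\,x_j$, the product rule gives
\begin{equation}\label{dirac}
\Gamma\Delta\Gamma=\Delta+2\Omega-d .
\end{equation}
In particular, $\Delta+\Omega=\frac12(\Delta+\Gamma\Delta\Gamma+d)$ commutes
with $\Gamma$.

Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $[0,4]$ and $\eta=1$
on $[5,\infty)$. For $a>0$, consider the following system for $\psi\in\R^N$ and
$y=(p,q,c_0,\dots,c_d)\in\R^{d+3}$:
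\begin{equation}\label{example}
\begin{split}
\partial_t\psi&=\Delta\psi+a\sin^2p\;\Omega\psi
+\Big(q\Gamma+\sum_jc_je_j\Big)\psi+\tfrac12\psi-|\psi|^2\psi,\\
\partial_ty&=\Delta y-\eta(|y|^2)\,y .
\end{split}
\end{equation}
We have
\[
(\partial_t-\Delta)|y|^2\leq-2\eta(|y|^2)|y|^2,\qquad
(\partial_t-\Delta)|\psi|^2\leq C(1+|y|)|\psi|^2-2|\psi|^4 .
\]
In the second inequality, the term with $\Omega$ has been absorbed by
$-2|\nabla\psi|^2$. Thus there is an absorbing ball in $L^\infty$. The system
is linear in the gradient, so parabolic smoothing yields a global attractor
$\A$ in $H^s$.

The only nonzero block of $B$ is $a\sin^2p\;\Gamma(x)\Gamma(\xi)$. For a unit
vector $\xi$ tangent at $x$, the matrix $\Gamma(x)\Gamma(\xi)$ is orthogonal,
has square $-I$, and is constant along the geodesic flow. By (\ref{normbound}),
$\Theta\leq\pi a$. If $p$ is constant and $a\sin^2p=1$, the holonomy of this
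block is $-I$.

\begin{lemma}\label{commute}
Let $\mathcal L$ be self-adjoint with compact resolvent, and let $W$ be
symmetric and commute with $\mathcal L$. Let $E(\varepsilon)$,
$0\leq\varepsilon\leq1$, be a continuous family of finite-dimensional
subspaces, each spanned by eigenvectors of $\mathcal L+\varepsilon W$. Then
every $E(\varepsilon)$ is the sum of its intersections with the joint
eigenspaces of $\mathcal L$ and $W$, and the dimensions of these intersections
do not depend on $\varepsilon$.
\end{lemma}

\prf For all but countably many $\varepsilon$, the eigenspaces of
$\mathcal L+\varepsilon W$ are exactly the joint eigenspaces. For these
$\varepsilon$, the space $E(\varepsilon)$ is invariant under every joint
eigenprojection. By continuity the same holds for all $\varepsilon$. The
restrictions of one such projection to $E(\varepsilon)$ form a continuous
family of projections, so their rank is constant. \prfe

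\begin{theorem}\label{counter}
Let $d\geq1$. For $0<a<1$, the global attractor of (\ref{example}) has an
inertial manifold. For $a\geq1$, it is not contained in any positively
invariant finite-dimensional $C^1$ submanifold of $H^s$.
\end{theorem}

\prf The first assertion follows from Theorem \ref{main}. Let $a\geq1$, and
suppose that $\M$ is such a submanifold. Every pair $(0,y)$ with $y$ constant
and $|y|<2$ is an equilibrium, and hence lies in $\M$. The linearization there
is the self-adjoint operator
\[
\mathcal L_y=\diag\Big(\Delta+\tfrac12+a\sin^2p\;\Omega+q\Gamma
+\sum_jc_je_j,\ \Delta\Big).
\]
The tangent space $E_y$ of $\M$ at $(0,y)$ is continuous in $y$ and invariant
under $e^{t\mathcal L_y}$. It is therefore spanned by eigenvectors of
$\mathcal L_y$.

Choose $p_*\in(0,\pi/2]$ with $a\sin^2p_*=1$, and put $y_*=(p_*,0,\dots,0)$. We
apply Lemma \ref{commute} along three kinds of segments, all contained in
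$|y|<2$.
\begin{itemize}
\item[(i)] Varying $c_j$ from $y=0$, we find that $E_0$ is invariant under
$\diag(e_j,0)$.
\item[(ii)] Varying $p$ from $0$ to $p_*$, we find that $E_0$ and $E_{y_*}$ are
sums of their intersections with the joint eigenspaces of $\mathcal L_0$ and
$\diag(\Omega,0)$, and that they meet the same joint eigenspaces nontrivially.
\item[(iii)] Varying $q$ from $y=y_*$, we find that $E_{y_*}$ is invariant
under $\diag(\Gamma,0)$.
\end{itemize}
The eigenvalues of $\Delta$ are integers. Hence an eigenspace of $\mathcal L_0$
with a non-integer eigenvalue consists of pairs $(\psi,0)$.

Put $Z_\lambda=\{\psi:(\psi,0)\in E_0,\ \Delta\psi=-\lambda\psi\}$. The pairs
$(\psi,0)$ with $\psi$ constant and $|\psi|^2<1/2$ lie on bounded complete
trajectories, so they belong to $\A$. Therefore $Z_0\neq\{0\}$. Since $E_0$ has
finite dimension, there is a largest $\lambda$ with $Z_\lambda\neq\{0\}$.

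By (i) and (ii), $Z_\lambda$ is invariant under each $e_j$ and under $\Omega$.
The compression of $e_ie_j(x_i\nabla_j-x_j\nabla_i)$ to $Z_\lambda$ changes
sign under conjugation by $e_i$, so its trace is zero. Thus $\Omega$ has trace
zero on $Z_\lambda$, and it has an eigenvalue $\sigma\leq0$ there.

By (ii), $E_{y_*}$ contains a pair $(\psi,0)\neq0$ with
$\Delta\psi=-\lambda\psi$ and $\Omega\psi=\sigma\psi$. By (iii), it also
contains $(\Gamma\psi,0)$, and (\ref{dirac}) gives
\[
\Delta(\Gamma\psi)=-\lambda'\,\Gamma\psi,\qquad
\lambda'=\lambda-2\sigma+d>\lambda .
\]
Using (ii) once more, we conclude that $Z_{\lambda'}\neq\{0\}$. This
contradicts the choice of $\lambda$. \prfe

\end{document}
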